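# Internal Energies and First-Order Transition of the Triangular Potts Model with Two- and Three-body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the internal energy of the $q$-state Potts model on the triangular lattice with two- and three-body interactions on both sides of its transition, along whole intervals of the self-dual line. Neither the uniqueness nor the order of the transition is assumed. For every $q\ge4$ and sufficiently strong antiferromagnetic two-body coupling, we prove that the self-dual point is a first-order transition and give both energies as convergent series. In particular the four-state model has a latent heat, which tends to $\frac34k_BT_c\ln2$ at the end of the line. For large $q$ the result extends to all antiferromagnetic two-body couplings, and to ferromagnetic ones up to $e^{K_2}$ of order $\sqrt q$.

**Keywords:** Potts model, triangular lattice, duality transformation, latent heat, contour expansion

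## 1. Introduction

Duality is one of the few exact tools for two-dimensional spin systems that do not require integrability. It has two limitations. A self-dual point is known to be the transition point only if uniqueness is established separately. The energy there follows from duality only if it has no jump.

Both limitations arise in the triangular Potts model with a two-body coupling $K_2$ and a three-body coupling $K_3$ on up-pointing triangles. The model was introduced by Kim and Joseph [1], and its self-duality was shown in Refs. 2 and 3. Wu and Zia [4] identified the self-dual line as the ferromagnetic transition by continuity and uniqueness arguments. Ohzeki and Nishimori [5] derived the internal energy at isolated points of this line, assuming a unique and continuous transition, and tested these assumptions by simulation for $q=2,3,4$. At one point, $q=4$ and $K_3=-4K_2$, their data suggested a jump instead.

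The rigorous results known to us require $K_2\ge0$. For $K_3=0$ the transition is at the self-dual point [6], and it is continuous for $q\le4$ and discontinuous for $q>4$ [7]. Chayes and Lei [8] proved a transition or critical behavior on the part of the line where the random-cluster representation is positively correlated. For $K_2<0$ that representation has negative weights.

Wu and Guo [9] state the expectation, based on universality, that the transition is continuous for $q\le4$. Series for a related three-state model indicate that this can fail with competing couplings [10], and the self-dual line has recently been studied as a deformation of the integrable point [11]. Contour and chessboard proofs of first-order Potts transitions have relied on many states [12–14] or on a long interaction range [15].

Here we prove that for every $q\ge4$ the self-dual line is a first-order transition line when $e^{K_2}$ is small, and we obtain the energy on each side. For $q=4$ this disproves the expectation just mentioned. The general framework is Pirogov–Sinai theory in the form given by Zahradník [16, 17]. The new ingredient is the bound on the weight of a contour. It interpolates between fixed and free boundary conditions by Hölder's inequality, and its small factor comes from the entropy of one row of spins.

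In §2 we set up the model, its duality and an expansion of the free energy. The results are stated and proved in §3 and discussed in §4. Two estimates are left to the appendices.

## 2. Energy of the model and its expansion

### 2.1 The model and its duality

Label the sites by $x\in\mathbb Z^2$ and call the up-pointing triangles $\{x,x+e_1,x+e_2\}$ *tiles*. Two sites are adjacent if they share a tile. The spins take values in $\mathbb Z_q$, and

$$H=-\sum_{\rm tiles}\left[J_2(\delta_{12}+\delta_{23}+\delta_{31})+J_3\delta_{123}\right],\qquad K_i=\beta J_i .$$

A tile has Boltzmann weight

$$A=e^{K_3+3K_2},\qquad B=e^{K_2},\qquad\text{or}\qquad 1,$$

according as its spins are all equal, exactly two are equal, or all differ. Let $P_3,P_2,P_1$ be the densities of these three kinds of tile.

Let $f$ be the limit per site of the logarithm of the partition function. It is independent of the boundary condition and convex in $(\ln A,\ln B)$. Where it is differentiable, $P_3=\partial f/\partial\ln A$ and $P_2=\partial f/\partial\ln B$. The energy per site $e$ is given by

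$$\beta e=-P_3\ln A-P_2\ln B. \tag{1}$$

With $v=B-1$ and $y=A-3B+2$, the duality is $v^*=qv/y$, $y^*=q^2/y$. Its fixed line is $y=q$, that is, $A=q-2+3B$. On this line $\beta\,\partial y/\partial\beta=A\ln A-3B\ln B>0$, so $y>q$ is the low-temperature side.

We divide the tile weight by $A$ and call the result $w$. Its values are $1$, $b=B/A$ and $c=1/A$. Put

$$S=y+3qv+q^2=A+3(q-1)B+(q-1)(q-2).$$

The dual weight $w^*$ has values $1,b^*,c^*$, where

$$b^*=\frac{y+qv}{S},\qquad c^*=\frac yS,\qquad\text{and we set}\quad \mu=\frac{S}{qA}=1-\frac{(q-1)(y-q)}{qA}. \tag{2}$$

Duality inverts $\mu$.

We work in one of two regions $\mathcal R$:

- **(I)** $q\ge4$ is fixed, $0<B\le B_0(q)$ and $y\ge q$.
- **(II)** $q\ge q_0$, $0<B\le\varepsilon_0\sqrt q$ and $q\le y\le2q$.

The constants $B_0,\varepsilon_0,q_0$ are fixed in the proof. In both regions $b^*,c^*>0$ and $\mu\le1$. The letter $C$ denotes constants which may depend on $q$ in (I) and are absolute in (II).

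Fourier transformation gives

$$w(\phi_1,\phi_2,\phi_3)=\frac\mu q\sum_{k_1+k_2+k_3=0}\hat w(k)\,e^{2\pi i\,k\cdot\phi/q}, \tag{3}$$

where $\hat w=1,b^*,c^*$ when three, one or none of the $k_j$ vanish. The coefficients are nonnegative, which has the following consequence.

**(P)** Sum a product of tile weights over some spins and fix the others. The result is largest when all the fixed spins are $0$.

Indeed, after inserting (3), the fixed spins enter only through phases multiplying nonnegative terms. The same statement holds for $w^*$.

Call a finite set $\Lambda$ *full* if its complement is connected. Let $\partial\Lambda$ be the set of its sites adjacent to the complement, and put $\Lambda^\circ=\Lambda\setminus\partial\Lambda$. Let $n_j(\Lambda)$ count the tiles with exactly $j$ sites in $\Lambda$, so that $3|\Lambda|=n_1+2n_2+3n_3$. The fixed and free partition functions are

$$Z(\Lambda)=\sum_{\phi=0\text{ off }\Lambda}\ \prod_t w,\qquad Z^{\rm f}(\Lambda)=\sum_{\phi\text{ on }\Lambda}\ \prod_{t\subset\Lambda}w .$$

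We write $Z^*$ for $Z$ with the weight $w^*$.

Let $\Lambda^*$ be the set of down-pointing triangles whose three neighboring tiles lie in $\Lambda$. After a point reflection, the down-pointing triangles are the sites of a copy of our lattice, with the same tiles. For full $\Lambda$,

$$Z^{\rm f}(\Lambda)=q^{(n_1+2n_2)/3}\,\mu^{n_3}\,Z^*(\Lambda^*). \tag{4}$$

To prove this, insert (3) and sum over the spins. What remains is a sum over divergence-free $\mathbb Z_q$ flows on the honeycomb graph joining tiles to their sites. Such a flow is the gradient of a unique finitely supported function on the faces, which are the down-pointing triangles.

The flow vanishes at every tile not contained in $\Lambda$. Since $\Lambda^c$ is connected, these tiles link all faces outside $\Lambda^*$ to infinity. Hence $\Lambda^*$ is full and the function vanishes outside it. Conversely, every function vanishing outside $\Lambda^*$ gives an allowed flow. This proves (4).

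### 2.2 Expansion in drops

A *drop* $D$ is a nonempty connected full set. Its size is the number $n=n_1+n_2$ of its boundary tiles.

The set $\partial D$ is connected, $|\partial D|\le2n$, and $D^\circ$ is full. Also $|D|\le n^2$, because each row and each column meeting $D$ contributes its own boundary tile.

Let $Z^{\rm dr}(D)$ be the part of $Z(D)$ in which all spins of $\partial D$ are nonzero, and define

$$\zeta(D)=Z^{\rm dr}(D)/Z(D^\circ). \tag{5}$$

For example, a single site has $\zeta=(q-1)b^3$.

Given a configuration, fill in the holes of each connected component of $\{\phi\ne0\}$. The maximal sets so obtained are mutually non-adjacent drops, which we call the *outer* drops. For full $\Lambda$, it follows that $Z(\Lambda)$ is the sum of $\prod Z^{\rm dr}(D)$ over such families. Iterating (5) gives

$$Z(\Lambda)=\sum_{\substack{\text{compatible families}\\ \partial D\subset\Lambda}}\ \prod\zeta(D). \tag{6}$$

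Here two drops are compatible if they are disjoint and non-adjacent, or if one lies in the interior $D^\circ$ of the other. Incompatible drops have boundaries at distance at most one.

We use the cluster expansion [18, 19] in the following form. Let $\xi(D)\ge0$ be translation-invariant weights with

$$\sum_{D:\,0\in\partial D}\xi(D)e^{2\delta n(D)}\le\eta\le\delta/14 . \tag{7}$$

For any finite $\Lambda$, let $\Xi(\Lambda)$ be the right side of (6) with $\xi$ in place of $\zeta$. Then $\ln\Xi(\Lambda)=\sum_X\Phi(X)$, where $X$ runs over finite multisets of drops connected by incompatibility. The term $\Phi(X)$ is the product of their weights times the Ursell coefficient. Write $\bar X$ for the union of their boundaries and $n(X)$ for their total size. Then

$$\sum_{X:\,0\in\bar X}|\Phi(X)|e^{\delta n(X)}\le\eta . \tag{8}$$

Since $\bar X$ is connected, this gives

$$g:=\sum_{X:\,0\in\bar X}\frac{\Phi(X)}{|\bar X|}\in[0,\eta],\qquad \big|\ln\Xi(\Lambda)-g|\Lambda|\big|\le\eta|\partial\Lambda| . \tag{9}$$

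### 2.3 The weight of a drop

Let $R\subset\partial D$ be a set of sites, each lying in exactly one tile contained in $D$, with these tiles all distinct. We allow $R$ to be empty. The set $D'=D\setminus R$ is full and has the same value of $|D|-n_3$, hence of $n_1+2n_2$, as $D$.

Fix the spins $u$ on $\partial D'$ and write

$$Z^{\rm dr}(D)=\sum_uM(u)\,Y(u).$$

Here $Y(u)$ is the product over the tiles contained in $D'$, summed over the spins of $(D')^\circ$. The factor $M(u)$ contains the remaining tiles, the sum over the spins of $R$, and the requirement that the spins of $\partial D$ be nonzero.

By (P), $Y(u)\le Z((D')^\circ)\le Z(D^\circ)$. By definition, $\sum_uY(u)=Z^{\rm f}(D')$. For $s\ge0$ and $\theta=s/(1+s)$, Hölder's inequality therefore gives

$$Z^{\rm dr}(D)\le\|M\|_{1+s}\,Z(D^\circ)^{1-\theta}Z^{\rm f}(D')^{\theta}.$$

Put $\hat D=(D')^*$ and apply (4):

$$\zeta(D)\le\|M\|_{1+s}\;q^{\theta(n_1+2n_2)/3}\left[\frac{\mu^{n_3(D')}Z^*(\hat D)}{Z(D^\circ)}\right]^\theta . \tag{10}$$

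The set $\hat D$ is full and $|\hat D|<|D|$. The numbers $|D|,|D^\circ|,|\hat D|,n_3(D')$ differ by at most $Cn$, and $|\partial D^\circ|,|\partial\hat D|\le Cn$, with absolute $C$.

Inequality (10) also holds with $w$ and $w^*$ exchanged. To treat both at once, write

$$Z_1(\Lambda)=Z(\Lambda),\qquad Z_2(\Lambda)=\mu^{|\Lambda|}Z^*(\Lambda),\qquad \sigma_1=b\sqrt q,\qquad \sigma_2=b^*\sqrt q ,$$

and let $\zeta_1,\zeta_2$ be the drop weights for $w,w^*$. Appendix A proves the following estimate.

**Lemma.** In (II), and in (I) for $q\le y\le y_1$ with $y_1-q$ and $B_0$ small, there are $\theta\in(0,1)$, $\delta>0$ and translation-invariant $\kappa_i(D)$ such that, for $\{i,j\}=\{1,2\}$,

$$\zeta_i(D)\le\kappa_i(D)\left[\frac{Z_j(\hat D)}{Z_i(D^\circ)}\right]^\theta,\qquad \sum_{D:\,0\in\partial D}\kappa_i(D)e^{4\delta n(D)}\le C\sigma_i^3 . \tag{11}$$

The constants $\delta$ and $C$ stay fixed as $y_1-q$, $B_0$ or $\varepsilon_0$ decreases, with $q_0$ increased accordingly. In (I) for $y\ge y_1$, eq. (11) holds for $i=1$ with $\theta=0$, with constants depending on $y_1$, once $B_0$ is small enough.

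We call the first range of parameters the *window*. There $\sigma_1$ and $\sigma_2$ can be made as small as we wish. Outside the window, $\sigma_1$ is made small by decreasing $B_0$ afterwards.

## 3. Results and their proof

Let $\mathcal R^*$ be the dual image of $\mathcal R$. Denote limits on the line $y=q$ by a superscript $+$ from the low-temperature side and $-$ from the high-temperature side.

**Theorem.** For every integer $q\ge4$ there is $B_0(q)>0$, and there are absolute constants $\varepsilon_0>0$ and $q_0$, such that the following holds in (I) and in (II).

(a) The series (9) with the weights (5) converges on $\mathcal R$ to a function $g(b,c)$, and

$$f=\ln A+g(b,c)\ \text{ on }\mathcal R,\qquad f=\ln(S/q)+g(b^*,c^*)\ \text{ on }\mathcal R^*. \tag{12}$$

Both expressions are infinitely differentiable up to the line $y=q$.

(b) At every point of $\mathcal R$, the line included, there are at least $q$ distinct magnetized Gibbs states.

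(c) On the line,

$$P_2^+=b\,\partial_bg,\qquad P_1^+=c\,\partial_cg,\qquad P_1^++P_2^+\le C(b\sqrt q)^3, \tag{13}$$

$$P_3^-=\frac1q\left[P_3^++\frac ABP_2^++AP_1^+\right],\qquad P_2^-=\frac1q\left[\frac{3(q-1)B}{A}P_3^++(q-3)P_2^+-3BP_1^+\right]. \tag{14}$$

In particular $P_3^-<\frac12<P_3^+$. The transition is of first order, and (1) gives both energies.

(d) In (I), with $A=q-2+3B$ and $B\to0$,

$$\beta_ce^+=-\ln A+O(B^3|\ln B|),\qquad \beta_ce^-=-\frac{\ln A}{q}-\frac{3(q-1)B\ln B}{qA}+O(B^2). \tag{15}$$

Thus $\beta_c(e^--e^+)\to(1-1/q)\ln(q-2)$. In (II), $\beta_c(e^--e^+)\ge\frac12\ln q$.

In (I), the set $\mathcal R\cup\mathcal R^*$ contains every point with $B\le B_0$ and $y+qv>0$. Indeed, such a point with $y\le q$ has $y^*\ge q$ and $0<B^*=1+qv/y\le B$. The self-dual line is therefore the only singularity of $f$ in this whole domain.

In terms of the couplings, (I) covers $J_2<0$ with $J_3/J_2$ in an interval just below $-3$. Region (II) covers the transition for all $J_2\le0<J_3+3J_2$. It also covers $J_2>0$ with any fixed $J_3/J_2>-1$, once $q$ is large enough.

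**Proof.** Call expansion $i$ *stable* if $\zeta_i(D)\le\kappa_i(D)e^{\delta n(D)}$ for all $D$.

*Step 1: stability implies order.* With zero boundary spins on a full set, the probability that $D$ is an outer drop is at most $\zeta_i(D)$. This follows by replacing the spins in $D$ with an arbitrary configuration supported in $D^\circ$. Every nonzero spin lies in an outer drop, and $|D|\le n^2$. For a stable expansion, (11) therefore gives

$$\operatorname{Prob}(\phi_x\ne0)\le\sum_{D\ni x}\zeta_i(D)\le C\sigma_i^3 . \tag{16}$$

*Step 2: expansion 1 is stable throughout $\mathcal R$.* Outside the window this is part of the Lemma. Inside the window, Appendix B shows that at least one of the two expansions is stable. On the line $y=q$ they coincide, so both are stable there.

Fix $B$ and regard $f$ as a convex function of $\ln A$. Finite-volume free energies are convex and converge to $f$, so limit points of their derivatives are subgradients of $f$. At $y=q$, zero boundary spins and (16) give a subgradient of at least $1-C\sigma_1^3>\frac12$.

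Suppose expansion 2 were stable at some $y>q$ in the window. Use free boundary conditions on large parallelograms. By (4), the logarithm of the unnormalized partition function is $n_3\ln(S/q)+\ln Z^*(\Lambda^*)$ plus a constant. By (2),

$$\frac{\partial\ln S}{\partial\ln A}=\frac1{q\mu},\qquad \frac{\partial\ln b^*}{\partial\ln A}\le\frac1{q\mu b^*},\qquad \frac{\partial\ln c^*}{\partial\ln A}\le\frac Ay .$$

By (16), the density of nonconstant dual tiles is at most $C\sigma_2^3$. We thus obtain a subgradient of at most $1/(q\mu)+C\sigma_2^2$.

This is less than $\frac12$. In (I), $q\ge4$ and $\mu$ is close to one. In (II), $q$ is large and $\mu\ge\frac14$. But a subgradient of a convex function cannot decrease as $A$ increases, so we have a contradiction. Hence expansion 1 is stable. Part (b) now follows from (16) and the permutation symmetry of the spin values.

*Step 3: the free energy.* The weights $\zeta_1$ satisfy (7) with $\eta=C\sigma_1^3$. Equations (6) and (9) give the first formula in (12), and (4) gives the second.

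Each $\zeta(D)$ is a ratio of polynomials in $b,c$ with nonnegative coefficients and degree at most $3|D|$. Its $k$th derivatives with respect to $\ln b,\ln c$ are therefore bounded by $C_k|D|^k\zeta(D)$. The corresponding derivatives of $\Phi(X)$ are bounded by $C_kn(X)^{2k}|\Phi(X)|$.

By (8), every differentiated series converges uniformly on $\mathcal R$, and the first derivatives are $O(\sigma_1^3)$. This proves (a) and (13).

*Step 4: the high-temperature side.* On the line we have $S=qA$, $y+qv=qB$ and $(b^*,c^*)=(b,c)$. Differentiating the second formula in (12) there gives

$$P_3^-=\frac1q+P_2^+\left(\frac A{qB}-\frac1q\right)+P_1^+\left(\frac Aq-\frac1q\right),$$

$$P_2^-=\frac{3(q-1)B}{qA}\left(1-P_2^+-P_1^+\right)+\frac{q-3}{q}P_2^+-\frac{3B}{q}P_1^+ .$$

These are the relations (14). Together with (13) they give

$$P_3^-=\frac1q+O(\sigma_1^2),\qquad P_2^-=\frac{3(q-1)b}{q}+O(\sigma_1^3).$$

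This proves (c). In (I), $\sigma_1=O(B)$, and substitution into (1) gives (15).

In (II), for small $\varepsilon_0$ and large $q_0$, we have $P_3^+-P_3^-\ge0.9$ and $(P_2^++P_2^-)|\ln B|\le0.1\ln q$. Since $A\ge q-2$, eq. (1) gives the last bound in (d). $\square$

## 4. Discussions

We have located the transition and obtained both one-sided energies on intervals of the self-dual line. Duality by itself supplies the relations (14). The expansion supplies the remaining information, and it also proves the uniqueness of the singularity in the stated domains.

For $q=4$ the line passes through $B=2$, $K_3=0$, where the transition is continuous [7]. The order of the transition therefore changes along the line, although the symmetry and the range of the interaction do not. The kind of behavior seen at one point in the simulation of Ref. 5 is thus established on an interval.

The mechanism can be seen at $B=0$, $y=q$. There $w$ sums to one over any of its spins, so it defines a probabilistic cellular automaton, as is usual on a disorder line [20]. A spin copies its two parents if they agree, and otherwise takes one of the other $q-2$ values at random. Constant rows and uniformly random rows are both stationary, and they are the limits of the two coexisting phases.

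Inequality (10) separates these phases when a row along the boundary of a drop has entropy above $\frac23\ln q$ per site. For $q\ge5$ the boundary row itself, with entropy $\ln(q-2)$, is enough. For $q=4$ it is not, but the next row inward is.

The result has three limits.

- For $q=3$ the automaton is deterministic and the argument fails.
- We have not computed $B_0(4)$. We do not claim that the theorem reaches the particular points of Ref. 5, including $q=4$, $B=1/3$.
- At small $B$ we do not control temperatures above the disorder line $y+qv=0$, where the dual weight is negative.

## Appendix A: Evaluation of the boundary sum

We prove the Lemma. In (10), passing from the bracket to the ratio in (11) costs at most $\mu^{-Cn}$, for either value of $i$. We include this factor in $\kappa_i$.

### A.1 The contour

A drop $D$ is separated from its complement by one simple closed path on the dual honeycomb lattice. The path passes alternately through tiles and down-pointing triangles. It turns by $+60^\circ$ in a triangle with one site in $D$, and by $-60^\circ$ in a triangle with two.

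Let $d_j$ count the down-pointing triangles with $j$ sites in $D$. Then $n_1+n_2=d_1+d_2$ and $n_1-n_2+d_1-d_2=6$, so

$$d_2=n_1-3 . \tag{A.1}$$

Call the triangles counted by $n_1$ and $d_2$ *corners*. There are $2n_1-3$ of them, and $n_1\ge3$. Between corners, the path runs along a straight row of sites of $D$. Each tile counted by $n_1$ has spins $(a,0,0)$ with $a\ne0$, and contributes a factor $b$ to $M$.

### A.2 Region (II)

Take $R=\emptyset$ and $s=3$, so that $\theta=\frac34$. As we follow the contour, the adjacent site of $D$ changes only at the triangles counted by $n_2$ and $d_2$.

Sum over the boundary spins in this order. Ignoring repeated visits to a site and the closing of the path only increases the sum. Using (A.1),

$$\|M\|_4^4\le b^{4n_1}q^{d_2+1}(b^4+qc^4)^{n_2}\le(qb^4)^{n_1}(b^4+qc^4)^{n_2}.$$

The prefactor in (10) is therefore at most

$$(b\sqrt q)^{n_1}\,(q^2b^4+q^3c^4)^{n_2/4}.$$

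Take $q_0\ge\varepsilon_0^{-4}$. Equation (2) gives $b,b^*\le4\varepsilon_0/\sqrt q$, $c,c^*\le4/q$ and $\mu\ge\frac14$. We may thus take $\kappa_i=(C\sigma_i)^{n_1}(C\varepsilon_0)^{n_2}$.

At most $C4^n$ drops of size $n$ have $0\in\partial D$. Since $n_1\ge3$, eq. (11) follows with $\delta=1$ for small $\varepsilon_0$.

### A.3 Region (I): reduction to one row

Let $R$ consist of the sites of $\partial D$ with no corner within distance 20. Such a site lies on a straight part of the contour, which we draw horizontally with $D$ below.

Near this site, a down-pointing triangle with two sites in $D$ has its third site in $D$, since it is not a corner. Applying this row by row shows that the three rows below belong to $D$ within distance 5 of the site.

Hence a site of $R$ lies in two boundary tiles and in one tile contained in $D$. The other two sites of the latter tile, which we call *inner sites*, belong to $D^\circ$. An inner site has exactly two neighbors in $\partial D$, and they are consecutive in the row.

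It follows that $R$ is admissible in §2.3 and splits into straight stretches. A stretch of $\ell$ sites has $\ell+1$ inner sites, and different stretches share none. The number of stretches and the number of sites of $\partial D\setminus R$ are both at most $Cn_1$. Moreover $|R|\ge n_2-Cn_1$.

For one stretch define

$$M_\ell(u)=\sum_{a_1,\dots,a_\ell\ne0}\ \prod_{i=1}^{\ell-1}w(0,a_i,a_{i+1})\prod_{i=1}^{\ell}w(a_i,u_i,u_{i+1}),\qquad N_\ell=\sum_uM_\ell(u)^{1+s}.$$

The set $\partial D'$ consists of the inner sites and $\partial D\setminus R$. In the present range $w\le1$, and also $w^*\le1$ in the window, so unused tile weights may be dropped. This gives

$$\|M\|_{1+s}^{1+s}\le b^{(1+s)n_1}\,q^{Cn_1}\prod_{\rm stretches}N_\ell . \tag{A.2}$$

Dropping one linking tile, and summing the shared inner spin separately in the two parts, also gives

$$N_{\ell+m}\le N_\ell N_m . \tag{A.3}$$

### A.4 The sum over one row

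We claim that at $(b,c)=(0,1/(q-2))$ there are $s>0$ and $\ell$ such that

$$N_\ell<q^{-2s\ell/3}. \tag{A.4}$$

At this point $w$ sums to one over each of its arguments. Hence $\sum_uM_\ell(u)=q(q-1)$ and $M_\ell(u)\le(q-2)^{-(\ell-1)}$, so

$$N_\ell\le q(q-1)(q-2)^{-s(\ell-1)}.$$

For $q\ge5$ we have $(q-2)^3>q^2$, and (A.4) follows for large $\ell$.

Now let $q=4$. A term of $M_\ell(u)$ is nonzero only if neighboring $a_i$ differ and each triple $(a_i,u_i,u_{i+1})$ is constant or has three different entries. Every nonzero term equals

$$2^{-(\ell-1)}\,2^{-\#\{i:\,u_i\ne u_{i+1}\}} .$$

We count these terms. Two neighboring $u_i$ cannot both vanish. If $u_i$ and $u_{i+1}$ are both nonzero, then $a_i$ is determined. If $u_j=0$, then $a_{j-1}$ and $a_j$, where present, each have two allowed values among the three nonzero ones. They must differ, which leaves at most three choices. So there are at most $3^{\#\{j:\,u_j=0\}}$ nonzero terms.

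Divided by their total mass 12, the terms define a probability law on $(a,u)$:

- $a_1$ is uniform on the nonzero values, and $u_1$ is uniform;
- $u_{i+1}$ is drawn from $w(a_i,u_i,\cdot)$;
- $a_{i+1}$ is uniform on the two nonzero values other than $a_i$.

The marginal law of $u$ is $M_\ell/12$.

Let $X_i$ record whether $u_i=0$, $u_i=a_i$, or neither. In this order of states, $(X_i)$ is an irreducible Markov chain with transition matrix and stationary law

$$\begin{pmatrix}0&\frac12&\frac12\\0&0&1\\\frac12&\frac14&\frac14\end{pmatrix},\qquad\left(\tfrac14,\tfrac14,\tfrac12\right).$$

We have $u_i=u_{i+1}$ exactly in the second state. Let $\lambda$ take the values $\frac32,1,\frac12$ on the three states. The count above gives

$$M_\ell(u)\le6\cdot2^{-\ell}\prod_{i=1}^\ell\lambda(X_i).$$

Consequently

$$N_\ell=12\left\langle M_\ell(u)^s\right\rangle\le C\,2^{-s\ell}\,r(s)^\ell,$$

where $r(s)$ is the Perron eigenvalue of the transition matrix multiplied by $\operatorname{diag}(\lambda^s)$.

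Here $r(0)=1$, and first-order perturbation theory gives $r'(0)=\frac14\ln\frac32-\frac12\ln2$. Therefore

$$\frac{d}{ds}\ln\left[4^{2s/3}\,2^{-s}\,r(s)\right]_{s=0}=\frac1{12}\ln\frac{27}{32}<0 .$$

Choosing $s$ small and then $\ell$ large proves (A.4) for $q=4$.

### A.5 Summation over drops

For fixed $\ell$, $N_\ell$ is continuous in $(b,c)$. By (A.3) and (A.4), there is $\rho_1<1$ such that

$$N_m\le C(\rho_1q^{-2s/3})^m\qquad\text{for all }m,$$

uniformly in a neighborhood of $(0,1/(q-2))$.

As $B\to0$ and $y\to q$, both $(b,c)$ and $(b^*,c^*)$ tend to this point, and $\mu\to1$. Insert (A.2) into (10) and use $|R|\ge n_2-Cn_1$. The powers of $q$ proportional to $n_2$ cancel. In a small enough window we may therefore take

$$\kappa_i(D)=(C\sigma_i)^{n_1}\rho^{\,n},\qquad\rho<1. \tag{A.5}$$

For $y\ge y_1$ we take $s=0$ instead. Summing first over $u$ and then over $a$ gives

$$N_\ell\le q^2\,[b+(q-2)c]^{\ell-1}\,\max\{1+(q-1)b,\ 2b+(q-2)c\}^{\ell}.$$

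Since $(q-2)c\le(q-2)/(y_1-2)<1$, this decays exponentially for small $B_0$. Thus (A.5) holds for $i=1$ with $\theta=0$.

Finally choose $\delta$ with $\rho e^{4\delta}<1$. A contour is determined by its first edge and by the gaps between its $2n_1-3$ corners. The sum over the length of each gap is a convergent geometric series. Hence

$$\sum_{D:\,0\in\partial D}\kappa_i(D)e^{4\delta n}\le\sum_{n_1\ge3}(C\sigma_i)^{n_1}\le C\sigma_i^3 .$$

This proves the Lemma.

## Appendix B: Stability of one of the two expansions

We adapt the truncation argument of Refs. 16 and 17 to the inequality (11). Work in the window, with the sums in (11) at most $\eta$. In this appendix $C$ is a purely geometric constant. We take $\eta$ so small that $C\eta\le\delta/2$ for each such constant, and $\eta\le\min(\delta/14,\delta^2/2)$.

The truncated weights $\tilde\zeta_i=\min(\zeta_i,\kappa_ie^{\delta n})$ satisfy (7). Let $g_1$ be the value of (9) for $\tilde\zeta_1$, and let $g_2$ be $\ln\mu$ plus its value for $\tilde\zeta_2$. Put

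$$G=\max(g_1,g_2),\qquad\Delta_i=G-g_i .$$

Since $\mu\le1$, we have $0\le G\le\eta$. Truncation only lowers the nonnegative weights, so for full $\Lambda$,

$$Z_i(\Lambda)\ge e^{g_i|\Lambda|-\eta|\partial\Lambda|}. \tag{B.1}$$

We prove by induction on $|\Lambda|$ that, for full $\Lambda$ and $i=1,2$,

$$Z_i(\Lambda)\le e^{G|\Lambda|+2\eta|\partial\Lambda|}. \tag{B.2}$$

The case $\Lambda=\emptyset$ is trivial.

For a drop $D\subset\Lambda$, both $\hat D$ and $D^\circ$ have fewer sites than $\Lambda$. The induction hypothesis, (B.1) and (11) then give

$$\zeta_i(D)\le\kappa_i(D)\,e^{\Delta_i|D|+C\eta n},\qquad \zeta_i(D)Z_i(D^\circ)\le\kappa_i(D)\,e^{G|D|+C\eta n}. \tag{B.3}$$

Call $D$ *small* if $\Delta_i\sqrt{|D|}\le\delta/2$, and *large* otherwise. Since $|D|\le n^2$, the first inequality in (B.3) shows that small drops are not truncated. Any drop inside a small drop is small.

Decompose $Z_i(\Lambda)$ according to the family $\mathcal D$ of large outer drops, and let $O=\Lambda\setminus\bigcup_{D\in\mathcal D}D$. All drops in $O$ are small. By (9), their total contribution is at most $e^{g_i|O|+\eta|\partial O|}$, where $|\partial O|\le|\partial\Lambda|+C\sum_{D\in\mathcal D}n(D)$.

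Each large outer drop contributes at most $\zeta_i(D)Z_i(D^\circ)$. For $i=2$ this uses $\mu\le1$. The second inequality in (B.3) now yields

$$Z_i(\Lambda)\le e^{G|\Lambda|+\eta|\partial\Lambda|}\sum_{\mathcal D}e^{-\Delta_i|O|}\prod_{D\in\mathcal D}\kappa_i(D)e^{C\eta n}. \tag{B.4}$$

If $\Delta_i=0$, there are no large drops and (B.2) follows.

Otherwise, give large drops the auxiliary weight $\kappa_ie^{\delta n}$ and small drops weight zero. Let $\Xi'$ and $g'$ be the corresponding quantities in (9). Large drops have $n>\delta/(2\Delta_i)$, so (11) and (9) give

$$g'\le\eta\,e^{-\delta^2/(2\Delta_i)}\le\frac{2\eta\Delta_i}{\delta^2}\le\Delta_i .$$

Using (9) in each interior,

$$e^{-\Delta_i|O|}\le e^{-g'|\Lambda|}\prod_{D\in\mathcal D}e^{g'|D|}\le e^{-g'|\Lambda|}\prod_{D\in\mathcal D}\Xi'(D^\circ)\,e^{C\eta n}.$$

The sum in (B.4) is therefore at most $e^{-g'|\Lambda|}\,\Xi'(\Lambda)\le e^{\eta|\partial\Lambda|}$. This proves (B.2).

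Hence (B.3) holds for every drop. At least one $\Delta_i$ vanishes, and for that $i$ the first inequality in (B.3) says that expansion $i$ is stable.
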